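# A short proof of the prequantization theorem for super symplectic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tuynman determined when a super symplectic form, not necessarily homogeneous, is the curvature of a principal bundle with a structure group of dimension $1|1$, and he classified these bundles. We give a short proof of his results. Once local potentials are fixed, a covering space argument shows that a prequantum bundle amounts to a solution of one linear system with constant unknowns. The existence theorem says when this system is solvable, and the classification describes its solutions.

## 1. Introduction

To prequantize a symplectic form is to exhibit it as a curvature. Kostant [Ko1] does this with a complex line bundle and Souriau [So] with a principal circle bundle. On an ordinary manifold both are possible exactly when the form satisfies an integrality condition that goes back to Weil [We2]. Kostant extended the theory to even forms on supermanifolds [Ko2].

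Tuynman [Tu1] observed that a mixed form $\omega=\omega_0+\omega_1$ separates the two problems. A line bundle can only account for $\omega_0$, whereas a principal bundle with group $\mathcal A/D$, for a discrete subgroup $D\subset\mathbf R$, can account for all of $\omega$. His main theorem says that such a bundle exists if and only if $D$ contains the periods of $\omega$. He also shows that the odd direction splits off and that the bundles are classified by $H^1(M,\mathbf R/D)$.

The proof in [Tu1] follows the Čech method of [We1], [Ko1] and [TW]. It first shows that the periods are independent of all choices, and then changes the choices until the Čech cocycle takes its values in the periods. For the converse it trivializes a given bundle over contractible sets and lifts the transition functions to $\mathcal A$. The classification is a separate comparison of cocycles with those of a reference bundle. In the ungraded case there are other routes. Brylinski [Br] and, recently, Kim [Ki] use exact sequences in the hypercohomology of complexes of sheaves. Crainic [Cr] and Iglesias-Zemmour [IZ] take quotients of path spaces.

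In this paper the potentials are chosen once, and every bundle is made to fit them. Only constants then remain to distinguish one bundle from another, so that necessity, sufficiency and classification all concern the same linear system. None of the steps of [Tu1] just listed is needed, nor are hypercohomology, path spaces or a reduction to the ungraded theorem. Apart from the local Poincaré lemma, existence and classification use two facts: a covering of a simply connected space has a section, and a homomorphism into a divisible group can be extended.

The theorems are Tuynman's and the tools are classical; what I claim is the economy of the proof. The idea closest to it is Hitchin's notion of a flat trivialization of a gerbe [Hi]. The system (3.5) is the equation for such a trivialization, although we need no theory of gerbes. Lemma [3.2] is the usual argument for parallel sections of a flat bundle. Divisibility and partitions of unity are used for the same purposes in [Tu1].

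Section 2 lists the standard facts we use. Section 3 contains all the proofs.

## 2. Conventions, notation and standard results

- We use the supermanifolds ($\mathcal A$-manifolds) of [Tu1] and [Tu2], over the graded ring $\mathcal A=\mathcal A_0\oplus\mathcal A_1$. The body $\mathbf BM$ is Hausdorff and second countable. Open sets of $M$ correspond to open sets of $\mathbf BM$, and words such as "connected" or "contractible" refer to the body.

- Functions and forms are smooth and may be mixed, with even and odd parts $\beta=\beta_0+\beta_1$. Throughout, $\omega$ is a closed 2-form on $M$. No non-degeneracy is assumed.

- $D$ is a discrete subgroup of $\mathbf R$, possibly $\{0\}$. We put
$$G=\mathcal A/D=(\mathcal A_0/D)\times\mathcal A_1,\qquad T=\mathbf R/D\subset G ,$$
and write these groups additively. The local $\mathcal A$-valued lifts of a $G$-valued function $g$ differ by constants, so $dg$ is a well defined 1-form. An $\mathcal A$-valued function is read modulo $D$ when the context requires it.

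- *Local Poincaré lemma* ([Ko2], [Tu2]). A closed 1-form is locally the differential of a function. A function with zero differential on a connected open set is a real constant. For a $G$-valued function this constant lies in $T$.

- *Coverings.* A covering space, with non-empty fibers, of a connected and simply connected manifold has a continuous section.

- *Baer's theorem* [Ba]. A homomorphism from a subgroup of an abelian group to a divisible abelian group, such as $T$, extends to the whole group.

- *Partitions of unity* ([Ko2], [Tu2]). For every open cover $\{U_i\}$ of $M$ there are even functions $\rho_i$, with locally finite supports contained in $U_i$, such that $\sum\rho_i=1$. These are needed neither for existence nor for classification.

## 3. Prequantization

Let $\pi:Y\to M$ be a principal $G$-bundle. We identify functions and forms on $M$ with their pull-backs to $Y$.

**3.1 Definitions.** A *fiber coordinate* over an open set $U$ is a smooth map $\mathbf x=x+\xi:\pi^{-1}(U)\to G$ satisfying $\mathbf x(y\cdot t)=\mathbf x(y)+t$. Equivalently, $(\pi,\mathbf x)$ is a trivialization over $U$. Two fiber coordinates over $U$ differ by a $G$-valued function on $U$.

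A *connection* is a 1-form $\alpha$ on $Y$ such that, for each fiber coordinate $\mathbf x$, the form $\alpha-d\mathbf x$ comes from the base. Its *curvature* is $d\alpha$. (The corresponding even Lie algebra valued form, used in [Tu1], is $\alpha_0\otimes\partial_x+\alpha_1\otimes\partial_\xi$.)

The pair $(Y,\alpha)$ is a *$D$-prequantum bundle* if $d\alpha=\omega$. An *equivalence* is a $G$-equivariant diffeomorphism over the identity of $M$ that preserves the connections.

The following lemma makes a bundle fit a potential that has been chosen in advance.

**3.2 Lemma.** *Let $(Y,\alpha)$ be a $D$-prequantum bundle. Let $U$ be a connected and simply connected open set, and let $\theta$ be a 1-form on $U$ with $d\theta=\omega$. Then there is a fiber coordinate $\mathbf x$ over $U$ such that $\alpha=\theta+d\mathbf x$. It is unique up to a constant in $T$.*

*Proof.* Call a fiber coordinate over an open subset of $U$ *adapted* if it satisfies $\alpha=\theta+d\mathbf x$. For any local fiber coordinate $\mathbf y$, the form $\alpha-d\mathbf y-\theta$ is a closed 1-form on the base. Locally it equals $dh$, and then $\mathbf y+h$ is adapted.

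Over a connected open set, two adapted coordinates differ by a function with zero differential, hence by a constant in $T$. Conversely, adding such a constant to an adapted coordinate gives another one. The germs of adapted coordinates therefore form a covering space of $\mathbf BU$ with discrete fiber $T$. A continuous section of this covering is an adapted coordinate over $U$. ∎

## 3$^{bis}$. Intermezzo on periods

We recall the definition of the periods given in [Tu1]. Take an open cover $\mathcal U=\{U_i\}$ whose non-empty finite intersections are contractible. Take 1-forms $\theta_i$ on $U_i$ and functions $f_{ij}=-f_{ji}$ on $U_i\cap U_j$ with
$$d\theta_i=\omega,\qquad df_{ij}=\theta_i-\theta_j,\qquad\text{and put}\quad a_{ijk}=f_{ij}+f_{jk}-f_{ik}. \tag{3.3}$$
Each $a_{ijk}$ has zero differential on a connected set, so it is a real constant. These data are arbitrary, and they stay fixed from now on.

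**3.4 Definition.** Let $C_k$ be the free abelian group on the tuples $(i_0,\dots,i_k)$ with $U_{i_0}\cap\dots\cap U_{i_k}\ne\emptyset$. Define $\partial:C_2\to C_1$ by
$$\partial(i,j,k)=(j,k)-(i,k)+(i,j),$$
and regard $a$ as a homomorphism $C_2\to\mathbf R$. The *group of periods* of $\omega$ is $\operatorname{Per}(\omega)=a(\ker\partial)$.

The system that governs prequantization has unknowns $b_{ij}\in T$, one for each generator of $C_1$, and one equation for each generator of $C_2$:
$$b_{ij}+b_{jk}-b_{ik}=-a_{ijk}\quad\text{in }T. \tag{3.5}$$
In other words, we look for a homomorphism $b:C_1\to T$ with $b\circ\partial=-a \bmod D$. The equations for $(i,i,i)$ and $(i,j,i)$ show that every solution satisfies $b_{ii}=0$ and $b_{ji}=-b_{ij}$.

The solutions of the homogeneous system are the Čech 1-cocycles of $\mathcal U$ with values in $T$. Their quotient by the coboundaries $c_j-c_i$ $(c_i\in T)$ is the Čech group $H^1(M,\mathbf R/D)$.

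**3.6 Lemma.** *The system (3.5) has a solution if and only if $\operatorname{Per}(\omega)\subset D$.*

*Proof.* If $b\circ\partial=-a\bmod D$, then $a$ maps $\ker\partial$ into $D$. Conversely, if $a(\ker\partial)\subset D$, then $\partial z\mapsto-a(z)\bmod D$ is a well defined homomorphism $\operatorname{im}\partial\to T$. By Baer's theorem it extends to $C_1$. ∎

## 3. Prequantization continued

Let $b$ be a solution of (3.5). Denote by $\mathbf x_i$ the second projection of $U_i\times G$. We glue these products, and define a connection on the result, by
$$\mathbf x_j=\mathbf x_i+f_{ij}+b_{ij},\qquad \alpha=\theta_i+d\mathbf x_i. \tag{3.7}$$
The cocycle condition for the functions $f_{ij}+b_{ij}$ is exactly (3.5). The local expressions for $\alpha$ agree because $df_{ij}=\theta_i-\theta_j$, and $d\alpha=\omega$. We thus obtain a $D$-prequantum bundle, which we call $Y_b$.

**3.8 Proposition.**

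(i) *Every $D$-prequantum bundle is equivalent to $Y_b$ for some solution $b$ of (3.5).*

(ii) *$Y_b$ and $Y_{b'}$ are equivalent if and only if $b'_{ij}-b_{ij}=c_j-c_i$ for some constants $c_i\in T$.*

*Proof.* • (i) By [3.2] there are fiber coordinates $\mathbf x_i$ over $U_i$ with $\alpha=\theta_i+d\mathbf x_i$. On the connected set $U_i\cap U_j$ we have $d(\mathbf x_j-\mathbf x_i)=\theta_i-\theta_j=df_{ij}$. Hence $\mathbf x_j-\mathbf x_i=f_{ij}+b_{ij}$ for a constant $b_{ij}\in T$. Substituting this in
$$(\mathbf x_j-\mathbf x_i)+(\mathbf x_k-\mathbf x_j)-(\mathbf x_k-\mathbf x_i)=0$$
gives (3.5). The trivializations $(\pi,\mathbf x_i)$ then identify the bundle with $Y_b$.

• (ii) By the uniqueness in [3.2], an equivalence $\phi:Y_b\to Y_{b'}$ is given over $U_i$ by $\mathbf x'_i\circ\phi=\mathbf x_i+c_i$ with $c_i\in T$. Conversely, any such formula defines an equivalence over $U_i$. By (3.7), these local maps agree on the overlaps if and only if $b'_{ij}-b_{ij}=c_j-c_i$. ∎

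**3.9 Theorem** (Tuynman). *A $D$-prequantum bundle over $(M,\omega)$ exists if and only if $\operatorname{Per}(\omega)\subset D$. Every such bundle is obtained, up to equivalence, by the construction (3.7).*

*Proof.* By (3.7) and [3.8](i), a bundle exists if and only if (3.5) is solvable, and every bundle is of the form $Y_b$. Now apply [3.6]. ∎

For the next statement we need the *even part* $Y_{[0]}=Y/\mathcal A_1$ of a $D$-prequantum bundle. It is the principal $\mathcal A_0/D$-bundle glued by the even part of (3.7), and it carries the connection $\alpha_0$.

**3.10 Theorem** (Tuynman). *Let $(Y,\alpha)$ be a $D$-prequantum bundle.*

(i) *If $D=\{0\}$, then $Y$ has a global smooth section.*

(ii) *If $Y$ has a global smooth section, then $\operatorname{Per}(\omega)=\{0\}$, and $(Y,\alpha)$ is equivalent to $(M\times G,\ \theta+d\mathbf x)$ for some global potential $\theta$ of $\omega$.*

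(iii) *The form $\omega_1$ has a global odd potential $\vartheta$. For every such $\vartheta$, the bundle $(Y,\alpha)$ is equivalent to $(Y_{[0]}\times\mathcal A_1,\ \alpha_0+\vartheta+d\xi)$.*

(iv) *The group $H^1(M,\mathbf R/D)$ acts simply transitively on the equivalence classes of $D$-prequantum bundles.*

*Proof.* Let $\mathbf x_i=x_i+\xi_i$ be fiber coordinates as in (3.7), and let $\rho_i$ be a partition of unity subordinate to $\mathcal U$.

• (i) Here $G=\mathcal A$, so we can form $\mathbf x=\sum\rho_i\mathbf x_i$. Since $\sum\rho_i=1$, this is a fiber coordinate over $M$. The equation $\mathbf x=0$ defines a section.

• (ii) A section $s$ defines a fiber coordinate over $M$ by $\mathbf x(s(m)\cdot t)=t$. Then $\theta=\alpha-d\mathbf x$ is a potential on $M$, and $(\pi,\mathbf x)$ is the required equivalence. Moreover $(M\times\mathcal A,\ \theta+d\mathbf x)$ is a $\{0\}$-prequantum bundle, so $\operatorname{Per}(\omega)=\{0\}$ by [3.9].

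• (iii) For any $D$ we can form the odd function $\xi=\sum\rho_i\xi_i$. It satisfies $\xi(y\cdot t)=\xi(y)+t_1$, so over $U_i$ we have $\xi=\xi_i+h_i$ with $h_i$ an odd function on $U_i$. Hence $y\mapsto(y\bmod\mathcal A_1,\ \xi(y))$ is an isomorphism of principal bundles $Y\to Y_{[0]}\times\mathcal A_1$. The form $\vartheta=\alpha_1-d\xi$ equals $(\theta_i)_1-dh_i$ over $U_i$. It is therefore an odd form on $M$, with $d\vartheta=\omega_1$ and $\alpha=\alpha_0+\vartheta+d\xi$.

Let $\vartheta'$ be another odd potential. The local odd primitives of $\vartheta'-\vartheta$ are unique, because an odd real constant is zero. They glue to a function $h$ on $M$, and replacing $\xi$ by $\xi-h$ replaces $\vartheta$ by $\vartheta'$.

• (iv) The solutions of (3.5) form a coset of the group of cocycles. By [3.8], the equivalence classes of bundles are these solutions modulo coboundaries. ∎

**Remarks.**

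- To recover the construction exactly as it is written in [Tu1], choose skew-symmetric real representatives $\tilde b_{ij}$ of $b_{ij}$. The functions $f_{ij}+\tilde b_{ij}$ again satisfy (3.3), now with constants in $D$. Their reductions modulo $D$ are the transition functions of $Y_b$.

- We never had to know that $\operatorname{Per}(\omega)$ is independent of the data (3.3). Theorem [3.9] holds for every choice of them.

We end with line bundles, whose typical fiber is $\mathcal A^{\mathbf C}=\mathcal A\oplus i\mathcal A$. The curvature of a linear connection is even, so it can never equal $i\omega/\hbar$ when $\omega_1\neq0$. Tuynman's result for the even part follows from [3.8].

**3.11 Proposition** (Tuynman). *Let $D=2\pi\hbar\mathbf Z$. An $\mathcal A^{\mathbf C}$-line bundle $L$ with a connection of curvature $i\omega_0/\hbar$ exists if and only if $\operatorname{Per}(\omega)\subset D$. As a line bundle, every such $L$ is associated to a $D$-prequantum bundle by the representation $(x,\xi)\mapsto e^{ix/\hbar}$.*

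*Proof.* • If $\operatorname{Per}(\omega)\subset D$, then (3.5) has a solution $b$. The line bundle associated to $Y_b$ has local connection forms $i(\theta_i)_0/\hbar$, and hence curvature $i\omega_0/\hbar$.

• Conversely, the even frames of $L$ form a principal bundle whose group is identified with $(\mathcal A_0/D)\times\mathcal A_0$ by $(x,r)\mapsto e^{ix/\hbar+r}$. Write its connection form as $i\beta/\hbar+\gamma$, with $\beta$ and $\gamma$ even and $\mathcal A$-valued. Then $d\beta=\omega_0$.

Averaging the local coordinates $r$ with a partition of unity, as in [3.10](i), gives a global one. Its zero set $F$ is a principal $\mathcal A_0/D$-bundle to which $L$ is associated, and $\beta$ restricts to a connection on $F$. Thus $(F\times\mathcal A_1,\ \beta+d\xi)$ is a $D$-prequantum bundle for $\omega_0$.

The even parts of $\theta_i$ and $f_{ij}$ are data (3.3) for $\omega_0$. They give the same constants $a_{ijk}$, since these are real. By [3.8](i) applied to $\omega_0$, the bundle $F$ has transition functions $(f_{ij})_0+b_{ij}$ for a solution $b$ of (3.5). Hence $\operatorname{Per}(\omega)\subset D$ by [3.6]. Moreover $F\cong(Y_b)_{[0]}$, so $L$ is associated to $Y_b$. ∎
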